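\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hmargin=1.05in,vmargin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dv}{div}

\title[Reilly's inequality and large Hodge eigenvalues]
{Reilly's inequality, minimal submanifolds, and large eigenvalues
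of the Hodge Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the degrees in which the first Hodge eigenvalue on exact
$p$-forms of a closed $n$-dimensional Euclidean submanifold is bounded by
a multiple of the mean square of the mean curvature. Such a Reilly
inequality holds only for $p=1$ and, on orientable submanifolds, for $p=n$.
First, for every $n\geq3$ we construct embedded hypersurfaces that converge
to the unit sphere, whose mean square mean curvature tends to one, and
whose first exact eigenvalues tend to infinity simultaneously in all
degrees $2\leq p\leq n-1$. Second, for every $n\geq2$ we construct
nonorientable closed minimal submanifolds, immersed in a fixed sphere, on
which the whole $p$-form spectrum tends to infinity for
$p>\lceil n/2\rceil$. Thus the scalar curvature term in Savo's extension
of Reilly's inequality cannot be removed, even for minimal immersions.
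On the second family his bound has the correct order of growth.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $M^n$, $n\geq2$, be a closed connected manifold immersed in a Euclidean
space, with the induced metric. Let $H$ be its mean curvature vector,
normalized so that $|H|=1$ on the unit sphere, and write
$\av_M f=\Vol(M)^{-1}\int_Mf$. Reilly \cite{Reilly} proved that the first
positive eigenvalue of the Laplacian on functions satisfies
\begin{equation}\label{eq:Reilly}
  \lambda_1(M)\leq n\av_M|H|^2 .
\end{equation}
If $M$ is minimal in a unit sphere, then $|H|=1$, and \eqref{eq:Reilly}
becomes the bound $\lambda_1\leq n$ that follows from Takahashi's theorem
\cite{Takahashi}.

For $1\leq p\leq n$, let $\lambda'_{1,p}(M)$ be the least eigenvalue of the
Hodge Laplacian on exact $p$-forms. Then $\lambda'_{1,1}=\lambda_1$, and
the first positive eigenvalue on all $p$-forms is
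\begin{equation}\label{eq:first-positive}
  \lambda_{1,p}=\min\{\lambda'_{1,p},\lambda'_{1,p+1}\},\qquad
  0\leq p\leq n,
\end{equation}
with the convention $\lambda'_{1,0}=\lambda'_{1,n+1}=\infty$.
Savo \cite{Savo} extended \eqref{eq:Reilly} to all degrees by testing with
the restrictions of parallel forms. His inequality can be written as
\begin{equation}\label{eq:Savo}
  \lambda'_{1,p}(M)\leq pn\av_M|H|^2-\frac{p(p-1)}{n(n-1)}\av_M\scal,
\end{equation}
and it is an equality on round spheres. By the Gauss equation,
$\scal=n^2|H|^2-|B|^2$, where $B$ is the second fundamental form. So for
$p\geq2$ the bound involves all of $B$, and not only its trace. The same
is true of the universal inequalities of Ilias and Makhoul
\cite{IliasMakhoul} and of the upper bound of Raulot and Savo
\cite[Theorem~16]{RaulotSavo}.

Large eigenvalues on forms at fixed volume were constructed by Gentile and
Pagliara \cite{GentilePagliara} and, within a conformal class, by Colbois
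and El Soufi \cite{ColboisElSoufi}. These examples are built from long thin
cylinders. They are compatible with a bound of the form \eqref{eq:Reilly},
because on a Euclidean cylinder of radius $\eps$ both the eigenvalue and
$|H|^2$ have order $\eps^{-2}$.

\subsection{The two questions}
Inequality \eqref{eq:Savo} leaves open whether its last term is needed.
There are two natural forms of this problem.
\begin{enumerate}
  \renewcommand{\labelenumi}{(\roman{enumi})}
  \item \emph{Reilly's inequality for forms.} For which $n$ and $p$ is
  there a constant $C(n,p)$ such that every closed Euclidean submanifold
  $M^n$ satisfies
  \begin{equation}\label{eq:question}
    \lambda'_{1,p}(M)\leq C(n,p)\av_M|H|^2\,?
  \end{equation}
  \item \emph{Takahashi's bound for forms.} Is $\lambda'_{1,p}$ bounded in
  terms of $n$ and $p$ on closed minimal submanifolds of unit spheres?
\end{enumerate}
To our knowledge, no earlier estimate or example decides either question
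beyond the cases that reduce to functions. We answer (i) for all $n$ and
$p$, with and without an orientability assumption. We also show that the
answer to (ii) is negative in every dimension.

\subsection{Main results}
The first theorem shows that \eqref{eq:question} fails for embedded
hypersurfaces arbitrarily close to the round sphere.

\begin{theorem}\label{thm:hypersurfaces}
Let $n\geq3$. There is $c=c(n)>0$ with the following property. For every
large integer $N$ there is a closed connected orientable $n$-manifold $M_N$,
with smooth embeddings in $\R^{n+1}$ and in $\Sph^{n+1}$, such that both
induced metrics satisfy
\begin{equation}\label{eq:main-gap}
  \lambda'_{1,p}(M_N)\geq c\,\frac{N^2}{(\log N)^2},\qquad 2\leq p\leq n-1.
\end{equation}
Moreover, $H^p(M_N;\R)=0$ for $2\leq p\leq n-2$. As $N\to\infty$, the
images converge in the Hausdorff distance to the unit sphere and to an
equator, respectively, and their volumes tend to $2\Vol(\Sph^n)$. Their
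mean curvatures in the two ambient spaces satisfy
\begin{equation}\label{eq:main-H}
  \av_{M_N}|H_{\R^{n+1}}|^2\longrightarrow1,\qquad
  \av_{M_N}|H_{\Sph^{n+1}}|^2\longrightarrow0 .
\end{equation}
\end{theorem}

The spherical hypersurfaces in Theorem~\ref{thm:hypersurfaces} are almost
minimal in the $L^2$ sense. The next theorem gives exactly minimal examples.

\begin{theorem}\label{thm:minimal}
Let $n\geq2$. There are $c,C>0$, depending only on $n$, and for every large
integer $k$ a closed connected nonorientable $n$-manifold $X_k$, minimally
immersed in $\Sph^{5n-1}$, with the following properties. For
$\lceil n/2\rceil<p\leq n$, every eigenvalue of the Hodge Laplacian on
$p$-forms of $X_k$ is at least $ck^2$, and
\begin{equation}\label{eq:scal-order}
  ck^2\leq-\av_{X_k}\scal\leq Ck^2 .
\end{equation}
\end{theorem}

As Euclidean submanifolds, the $X_k$ have $|H|\equiv1$. In the stated
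degrees, both sides of \eqref{eq:Savo} have order $k^2$ on $X_k$. Hence the
linear dependence of \eqref{eq:Savo} on the mean scalar curvature is optimal
in these degrees. Together, the two theorems settle question (i).

\begin{corollary}\label{cor:classification}
Let $n\geq2$, and consider closed connected $n$-manifolds immersed in
Euclidean spaces.
\begin{enumerate}
  \renewcommand{\labelenumi}{(\alph{enumi})}
  \item An inequality \eqref{eq:question} holds for all of them if and
  only if $p=1$.
  \item It holds for all orientable ones if and only if $p\in\{1,n\}$.
  \item The analogous inequality for $\lambda_{1,p}$ holds for all
  orientable ones if and only if $p\in\{0,1,n-1,n\}$.
\end{enumerate}
In all the affirmative cases one may take $C(n,p)=n$. Statements
\textup{(b)} and \textup{(c)} remain true if only embedded hypersurfaces
are considered.
\end{corollary}

The proof of Theorem~\ref{thm:minimal} uses nonorientability in an essential
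way. We do not decide whether $\lambda'_{1,p}$, for $2\leq p\leq n-1$, is
bounded on orientable, exactly minimal submanifolds of spheres.
Theorem~\ref{thm:minimal} also says nothing about the degrees
$2\leq p\leq\lceil n/2\rceil$.

\subsection{Method and relation to previous work}
The hypersurface $M_N$ consists of two nearby copies of $\Sph^n$, joined
along the codimension-two skeleton of a triangulation of mesh $h=1/N$.
Across each face of the skeleton, the junction is a two-dimensional
catenoid of waist $a\ll h$. The squared $L^2$ error in the mean curvature
can be made as small as a power of $a$. On the other hand, the complement
of the skeleton retracts onto a graph, so closed forms of degree at least
two have primitives there. The cost of a primitive is only logarithmic in
$a$, because the planar annuli around the skeleton are conformal to
cylinders of length $\log(h/a)$. Taking $a$ to be a power of $h$ gives both
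conclusions of Theorem~\ref{thm:hypersurfaces}.

Joining two sheets by catenoids is the basis of the doubling constructions
of Kapouleas and Yang \cite{KapouleasYang}. Our necks run along a singular
set of codimension two, and we need only an approximate solution. The
patching of local primitives follows McGowan \cite{McGowan}. Egidi and Post
\cite{EgidiPost} used that method to obtain large eigenvalues on thin
graph-like manifolds. Our manifolds have the topology of a thickened graph,
but they fill out a sphere.

For Theorem~\ref{thm:minimal}, we start from a nonorientable periodic
minimal surface obtained from Bring's curve. We place a small copy of it in
a Clifford torus and correct it by the implicit function theorem.
Conformality follows because a triangle orbifold carries no holomorphic
quadratic differential. This is a familiar device; for its use with
equivariant harmonic maps into spheres, see Song \cite{Song}. Embedded
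nonorientable minimal surfaces in $\Sph^4$ are constructed by a different
method in \cite{KKMS}.

The paper is organized as follows. Section~\ref{sec:preliminaries} collects
the analytic tools. Section~\ref{sec:perforated} proves the estimate for
primitives on a perforated sphere. Section~\ref{sec:doubling} constructs
$M_N$ and proves Theorem~\ref{thm:hypersurfaces}.
Section~\ref{sec:minimal} proves Theorem~\ref{thm:minimal} and
Corollary~\ref{cor:classification}.

\section{Preliminaries}\label{sec:preliminaries}

We write $\Delta=dd^*+d^*d$ for the nonnegative Hodge Laplacian and
$\|\cdot\|_U$ for the $L^2$ norm on $U$. The letters $c$ and $C$ denote
positive constants that depend only on $n$ and may change from line to line.

\subsection{Eigenvalues and primitives}
On a closed Riemannian manifold, the Hodge decomposition gives
\begin{equation}\label{eq:Dodziuk}
  \frac1{\lambda'_{1,p}}
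  =\sup_{0\neq\omega\in d\Omega^{p-1}}\ \inf_{d\alpha=\omega}
   \frac{\|\alpha\|^2}{\|\omega\|^2};
\end{equation}
see \cite{Dodziuk}. In particular, if $\frac12g\leq g'\leq2g$, the values
of $\lambda'_{1,p}$ for $g$ and $g'$ differ by a factor of at most $C$. If
the manifold is oriented, the map $\omega\mapsto *d^*\omega$ gives
\begin{equation}\label{eq:duality}
  \lambda'_{1,p}=\lambda'_{1,n-p+1}.
\end{equation}

Exterior derivatives of $L^2$ forms are taken in the sense of distributions.
On $L^2$ forms with $L^2$ differential, $d$ commutes with pullback by
bi-Lipschitz homeomorphisms. We use the following form of the Poincar\'e
lemma, due to Costabel and McIntosh \cite[\S4]{CostabelMcIntosh}.

\begin{lemma}\label{lem:Poincare}
Let $U\subset\R^n$ be a bounded convex open set. Every closed $L^2$ form
$\omega$ of positive degree on $U$ equals $d\gamma$ for a form $\gamma$ with
$\|\gamma\|_{H^1(U)}\leq C(U)\|\omega\|_U$.
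\end{lemma}

By scaling, one constant serves for all homothetic copies of $U$ with ratio
in $[\frac12,1]$.

\subsection{A logarithmic Hardy inequality}

\begin{lemma}\label{lem:Hardy}
Let $y_0,\dots,y_n$ be the barycentric coordinates on the standard
$n$-simplex, $n\geq2$. Let $0<b\leq1/(2n+2)$ and
$U=\{y_i>b\text{ for all }i\}$. For $i\neq j$ and $f\in H^1(U)$,
\[
  \int_U\frac{f^2}{y_i^2+y_j^2}\leq C(\log b)^2\,\|f\|_{H^1(U)}^2 .
\]
\end{lemma}
\begin{proof}
Use $n$ of the barycentric coordinates, including $z=(y_i,y_j)$, as affine
coordinates. The set $U$ is homothetic to the standard simplex with ratio
in $[\frac12,1]$. Hence $f$ extends, with comparable $H^1$ norm, to a
function on $\R^n$ supported in $\{|z|<2\}$. Put $z=e^{s+\ii\vartheta}$ and
fix the other coordinates. Since $f$ vanishes at $s=\log2$,
\[
  \int_{b<|z|<2}\frac{f^2}{|z|^2}\,dz=\iint f^2\,ds\,d\vartheta
  \leq\Bigl(\log\frac2b\Bigr)^2\iint(\partial_sf)^2\,ds\,d\vartheta
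  \leq\Bigl(\log\frac2b\Bigr)^2\int|\nabla_zf|^2\,dz .
\]
Integrate in the other coordinates, and note that $|z|>b$ on $U$.
\end{proof}

\subsection{Manifolds with a reflection}

\begin{lemma}\label{lem:reflection}
Let $M^n$ be closed and oriented. Let $J$ be an orientation-reversing
isometric involution whose fixed set is a hypersurface dividing $M$ into
two halves $M^+$ and $J(M^+)$. Suppose that every smooth closed form
$\omega$ of degree at least two on $M^+$ has an $L^2$ primitive $\alpha$
with $\|\alpha\|_{M^+}\leq L\|\omega\|_{M^+}$. Then
$\lambda'_{1,p}(M)\geq L^{-2}$ for $2\leq p\leq n-1$, and $H^p(M;\R)=0$ for
$2\leq p\leq n-2$.
\end{lemma}
\begin{proof}
Call a form even or odd according as $J^*\omega=\omega$ or
$J^*\omega=-\omega$. Let $\omega\neq0$ be an even closed form of degree at
least two with $\Delta\omega=\lambda\omega$. Its normal component vanishes
on $\partial M^+$. By symmetry,
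$\|d^*\omega\|_{M^+}^2=\lambda\|\omega\|_{M^+}^2$. Green's formula, which
extends to $\alpha$ by density, gives
\[
  \|\omega\|_{M^+}^2=\int_{M^+}\langle d\alpha,\omega\rangle
  =\int_{M^+}\langle\alpha,d^*\omega\rangle
  \leq L\sqrt\lambda\,\|\omega\|_{M^+}^2 .
\]
Thus $\lambda\geq L^{-2}$.

Every exact eigenspace splits into even and odd parts. If $\omega$ is an
odd exact eigenform of degree $p\leq n-1$, then $*d^*\omega$ is an even
exact eigenform of degree $n-p+1\geq2$ with the same eigenvalue. This proves
the first assertion. Likewise, there is no nonzero even harmonic form of
degree at least two. Applying $*$, there is no nonzero odd harmonic form of
degree at most $n-2$.
\end{proof}

\section{A sphere perforated along a skeleton}\label{sec:perforated}

In this section and the next, $n\geq3$, the integer $N$ is large, and
$h=1/N$.

\subsection{The triangulation}
Divide the boundary of $[-1,1]^{n+1}$ into $n$-cubes of side $h$, take the
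barycentric subdivision, and project radially to $\Sph^n$. The resulting
triangulation has at most $Ch^{-n}$ simplices. Each simplex $\tau$ is the
intersection of $\Sph^n$ with a closed convex cone $\widehat\tau$.

For each vertex $v$, let $y_v:\Sph^n\to[0,1]$ be its barycentric coordinate,
transported from the boundary of the cube and extended by zero. Before the
projection, all the $n$-simplices are congruent. Therefore the barycentric
coordinates map each $n$-simplex, with the metric $h^{-2}g_{\Sph^n}$, onto
the standard simplex by a $C$-bi-Lipschitz diffeomorphism. In particular,
each $y_v$ is $C/h$-Lipschitz.

Let $Z$ be the $(n-2)$-skeleton and $Y$ the $(n-3)$-skeleton. Writing $E^s$
for the $s$-neighborhood of $E\subset\Sph^n$, we have
\begin{equation}\label{eq:tube-volumes}
  \Vol(Z^s)\leq Cs^2h^{-2},\qquad \Vol(Y^s)\leq Cs^3h^{-3},\qquad 0<s\leq h.
\end{equation}
For $x\in\R^{n+1}$ put
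\[
  r_\tau(x)=\dist(x,\widehat\tau),\qquad r(x)=\min_{\dim\tau=n-2}r_\tau(x).
\]
Each $r_\tau$ is convex and $1$-Lipschitz. If $x\in\Sph^n$ and
$r_\tau(x)<1$, then $r_\tau(x)$ is the sine of the spherical distance from
$x$ to $\tau$. Finally, let $m(x)$ be the $n$th largest of the numbers
$y_v(x)$. On an $n$-simplex, $m$ is the second smallest barycentric
coordinate, so $Z=\{m=0\}$.

\begin{lemma}\label{lem:skeleton}
There are $c_0,c_1,C_0>0$, depending only on $n$, such that the following
hold for $x\in\Sph^n$.
\begin{enumerate}
  \renewcommand{\labelenumi}{(\alph{enumi})}
  \item $C_0^{-1}h\,m(x)\leq r(x)\leq C_0h\,m(x)$.
  \item If $s\leq c_0h$, then every nonempty family of simplices with
  $r_\tau(x)\leq s$ has a common point $z$ with $|x-z|\leq C_0s$.
  \item If $0<r(x)\leq c_0h/2$, there is a unit vector $e\in T_x\Sph^n$
  such that $\partial_er\geq c_1$ almost everywhere in the Euclidean ball
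  of center $x$ and radius $r(x)/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $m$ is $C/h$-Lipschitz and vanishes on $Z$. Conversely, in an
$n$-simplex containing $x$, set the two smallest coordinates of $x$ to zero
and rescale the others to have sum one. This gives a point of $Z$ within
distance $Ch\,m(x)$ of $x$, and proves (a).

In (b), if a vertex $v$ is missing from some simplex of the family, then
$y_v(x)\leq Cs/h$. At most $n+1$ coordinates of $x$ are nonzero. So the
coordinates of all such vertices have sum at most $Cs/h\leq\frac12$, if
$c_0$ is small. Setting them to zero and rescaling gives $z$.

For (c), put $s=r(x)$ and apply (b) to the family $\mathcal F$ of
$(n-2)$-simplices with $r_\tau(x)\leq2s$. We obtain a common point $z$ with
$0<|x-z|\leq2C_0s$. On the ball $|\xi-x|<s/2$ we have
$r=\min_{\tau\in\mathcal F}r_\tau$. For $\tau\in\mathcal F$, convexity and
$r_\tau(z)=0$ give
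\[
  r_\tau\bigl(z+\kappa(\xi-z)\bigr)\geq\kappa\,r_\tau(\xi),\qquad\kappa\geq1 .
\]
Hence $\langle\nabla r(\xi),\xi-z\rangle\geq r(\xi)$ almost everywhere on
this ball. For almost every $\xi$ with $|\xi-x|\leq s/4$, it follows that
\[
  \langle\nabla r(\xi),x-z\rangle\geq\tfrac34s-\tfrac14s=\tfrac12s .
\]
So the derivative of $r$ along $e_0=(x-z)/|x-z|$ is at least $1/(4C_0)$.
Since $x$ and $z$ are unit vectors, $\langle e_0,x\rangle=|x-z|/2\leq Ch$.
For large $N$, the normalized tangential part of $e_0$ therefore satisfies
(c) with $c_1=1/(8C_0)$.
\end{proof}

\subsection{Primitives with a logarithmic loss}
For $b>0$ let
\[
  Q(b)=\{x\in\Sph^n:m(x)>b\}.
\]

\begin{proposition}\label{prop:primitive}
Let $0<b\leq1/(6n+6)$. Then $Q(b)$ is connected. For every closed $L^2$
form $\omega$ of degree $p\geq2$ on $Q(b)$, there is an $L^2$ form $\alpha$
on $Q(3b)$ with
\[
  d\alpha=\omega,\qquad
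  \|\alpha\|_{Q(3b)}\leq Ch\,|\log b|\,\|\omega\|_{Q(b)} .
\]
\end{proposition}
\begin{proof}
We work in the metric $h^{-2}g_{\Sph^n}$ and prove the estimate without
the factor $h$; scaling restores it. Below, $\sigma$ denotes an $n$-simplex
and $\tau$ an $(n-1)$-simplex. Define open sets
\[
  U_\sigma=\{y_v>b\text{ for all }v\in\sigma\},\qquad
  D_\tau=\{y_v>b\text{ for all }v\in\tau\}.
\]
Then $Q(b)=\bigcup_\tau D_\tau$, each point lies in at most $n+1$ of the
sets $D_\tau$, and $U_\sigma\subset D_\tau$ whenever $\tau\subset\sigma$.
On $D_\tau$ put
\[
  s_\tau=1-\sum_{v\in\tau}y_v,\qquad \mu_\tau=\min_{v\in\tau}y_v .
\]
The set $D_\tau$ lies in the union of the two $n$-simplices containing
$\tau$. Number the vertices of $\tau$ from $1$ to $n$, and let
$s=\pm s_\tau$, with opposite signs on these two simplices. The coordinates
$(y_1,\dots,y_{n-1},s)$ map $D_\tau$ by a $C$-bi-Lipschitz homeomorphism onto
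\[
  \{y_j>b\ \ (1\leq j\leq n-1),\quad y_1+\dots+y_{n-1}+|s|<1-b\}.
\]
This is homothetic to a fixed convex set, with ratio $1-(n+1)b$. In
particular $D_\tau$ is connected. Since the dual graph of the triangulation
is connected, so is $Q(b)$.

By Lemma~\ref{lem:Poincare}, $\omega$ has primitives $\alpha_\tau$ on
$D_\tau$ and $\alpha_\sigma$ on $U_\sigma$ with
\[
  \|\alpha_\tau\|_{D_\tau}\leq C\|\omega\|_{D_\tau},\qquad
  \|\alpha_\sigma\|_{U_\sigma}\leq C\|\omega\|_{U_\sigma}.
\]
For $\tau\subset\sigma$, the form $\alpha_\tau-\alpha_\sigma$ is closed on
$U_\sigma$ and has degree $p-1\geq1$. A second application of the lemma gives
\begin{equation}\label{eq:beta}
  \alpha_\tau-\alpha_\sigma=d\beta_{\sigma\tau},\qquad
  \|\beta_{\sigma\tau}\|_{H^1(U_\sigma)}\leq C\|\omega\|_{D_\tau},
\end{equation}
where the $H^1$ norm is taken in barycentric coordinates.

Fix a smooth function $\phi:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$
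and to $0$ on $[\frac34,\infty)$. Put $\chi_\tau=\phi(s_\tau/\mu_\tau)$ and
$V_\tau=\{x\in D_\tau:s_\tau<\mu_\tau/2\}$. Define
\begin{equation}\label{eq:patch}
  \alpha=\alpha_\tau\ \text{ on }V_\tau,\qquad
  \alpha=\alpha_\sigma+\sum_{\tau\subset\sigma}d(\chi_\tau\beta_{\sigma\tau})
  \ \text{ on }U_\sigma .
\end{equation}
The sets $U_\sigma$ are pairwise disjoint. So are the sets $V_\tau$, because
on $V_\tau$ the vertices of $\tau$ carry the $n$ strictly largest
coordinates. If $U_\sigma$ meets $V_\tau$, then $\tau\subset\sigma$. On the
intersection, $\chi_\tau=1$, while every other facet $\tau'$ of $\sigma$
satisfies $s_{\tau'}\geq\mu_\tau>2s_\tau\geq2\mu_{\tau'}$, and hence
$\chi_{\tau'}=0$. By \eqref{eq:beta}, the two definitions in
\eqref{eq:patch} agree.

These open sets cover $Q(3b)$. Indeed, let $x\in Q(3b)\cap\sigma$. If the
smallest coordinate of $x$ in $\sigma$ exceeds $b$, then $x\in U_\sigma$.
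Otherwise it is less than a third of each other coordinate, and $x$ lies
in some $V_\tau$. Thus $d\alpha=\omega$ on $Q(3b)$.

It remains to bound the terms $d\chi_\tau\wedge\beta_{\sigma\tau}$. Where
$d\chi_\tau\neq0$, we have $\frac12\mu_\tau\leq s_\tau\leq\frac34\mu_\tau$
and $|d\chi_\tau|\leq C/\mu_\tau$. At each point of $U_\sigma$, the numbers
$s_\tau$ and $\mu_\tau$ are the values of two different barycentric
coordinates. Hence
\[
  |d\chi_\tau|^2\leq C\sum_{v\neq w\in\sigma}\frac1{y_v^2+y_w^2}
  \qquad\text{almost everywhere on }U_\sigma .
\]
Lemma~\ref{lem:Hardy}, applied to the coefficients of $\beta_{\sigma\tau}$,
gives
$\|d\chi_\tau\wedge\beta_{\sigma\tau}\|_{U_\sigma}
\leq C|\log b|\,\|\omega\|_{D_\tau}$.
Square and sum, using the bounded overlap of the sets $D_\tau$.
\end{proof}

\section{Doubling along the skeleton}\label{sec:doubling}

We first construct the hypersurface in the cylinder $\Sph^n\times\R$, with
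coordinates $(x,t)$ and the product metric. Put
\begin{equation}\label{eq:scales}
  a=h^{10},\qquad R=h^8 .
\end{equation}
The necks will have waist $a$ and will be cut off at distance about $R$
from $Z$.

\subsection{The hypersurface}
There is $C_1=C_1(n)$ with the following property. If
$x\in\Sph^n\setminus Y^{C_1R}$ and $r(x)\leq3R$, then near $x$, in suitable
orthogonal coordinates,
\begin{equation}\label{eq:regular}
  r=(x_1^2+x_2^2)^{1/2}.
\end{equation}
Indeed, two different $(n-2)$-simplices can meet only in $Y$. By
Lemma~\ref{lem:skeleton}(b), for large $C_1$ only one of them, say $\tau$,
has $r_\tau(x)\leq4R$. The point of $\widehat\tau$ nearest to $x$ is not in
the cone over $Y$, so it is in the relative interior of $\widehat\tau$.
Thus $r$ is locally the distance to the linear span of $\tau$, which has
codimension two.

Near $Y$ we smooth the function $r$. Let $r^\sharp$ be its convolution in
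$\R^{n+1}$ with a standard nonnegative mollifier supported in the ball of
radius $a/8$. Choose a smooth function $\zeta:\Sph^n\to[0,1]$, equal to $1$
on $Y^{2C_1R}$ and supported in $Y^{3C_1R}$, with
$|\nabla^j\zeta|\leq CR^{-j}$ for $j=1,2$. On $\Sph^n$ set
\[
  \rho=(1-\zeta)r+\zeta r^\sharp .
\]
Then $|\rho-r|\leq a/8$. On the set $\{a/2<r<3R\}$, the function $\rho$ is
smooth by \eqref{eq:regular}, and
\begin{equation}\label{eq:rho}
  c\leq|\nabla\rho|\leq C,\qquad|\nabla^2\rho|\leq C/a .
\end{equation}
The upper bounds follow from \eqref{eq:regular} and the usual estimates for
the mollification of a Lipschitz function. For the lower bound, take $e$
from Lemma~\ref{lem:skeleton}(c). Since $a/8\leq r(x)/4$, we have
$\partial_er^\sharp(x)\geq c_1$. We also have $\partial_er(x)\geq c_1$ where
$\zeta(x)<1$. Hence $\partial_e\rho(x)\geq c_1-Ca/R\geq c_1/2$.

Choose a smooth function $\psi:\R\to\R$ with $\psi(s)=s$ for $s\leq R$, with
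$\psi$ constant on $[2R,\infty)$, and with $0\leq\psi'\leq1$ and
$|\psi''|\leq C/R$. Define
\begin{equation}\label{eq:M}
  F(x,t)=a\cosh(t/a)-\psi(\rho(x)),\qquad M=M_N=\{F=0\}.
\end{equation}

\begin{lemma}\label{lem:smooth}
The set $M$ is a smooth closed orientable hypersurface. On $M$ we have
$|t|\leq a\log(4R/a)$, and the second fundamental form satisfies
$|B|\leq C/a$.
\end{lemma}
\begin{proof}
The function $F$ is continuous, and $\psi\leq2R$ gives the bound on $t$. So
$M$ is compact. On $M$ we have $\rho\geq a$, and hence $r\geq7a/8$. The
function $F$ is smooth where $r>a/2$, because $\psi(\rho)$ is constant where
$r>5R/2$.

At a point of $M$ with $|t|\geq a$, we have
$|\partial_tF|\geq c\cosh(t/a)$. At a point with $|t|\leq a$, we have
$\rho=a\cosh(t/a)<R$, and \eqref{eq:rho} gives $|\nabla F|\geq c$. Thus
\begin{equation}\label{eq:F-bounds}
  c\cosh(t/a)\leq|\nabla F|\leq C\cosh(t/a),\qquad
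  |\nabla^2F|\leq\frac Ca\cosh(t/a)\qquad\text{on }M .
\end{equation}
So $M$ is a regular level set, and $|B|\leq C|\nabla^2F|/|\nabla F|\leq C/a$.
\end{proof}

The reflection $J(x,t)=(x,-t)$ preserves $M$. Its fixed set in $M$ is the
nonempty hypersurface $\{\rho=a\}\times\{0\}$. The half $M^+=M\cap\{t\geq0\}$
is the graph over $\{\rho\geq a\}$ of
\begin{equation}\label{eq:height}
  u=a\operatorname{arcosh}\bigl(\psi(\rho)/a\bigr).
\end{equation}

\subsection{The spectral gap}
Put $b=2C_0a/h=2C_0h^9$. On $Q(b)$ we have $r>2a$ by
Lemma~\ref{lem:skeleton}(a), and hence $\psi(\rho)\geq15a/8$. So $u$ is
smooth there, with $|\nabla u|\leq C$. Let $\Gamma(b)\supset\Gamma(3b)$ be
the graphs of $u$ over $Q(b)$ and $Q(3b)$. The projection
$\Gamma(b)\to Q(b)$ distorts the metric by a factor of at most $C$.

Fix $K=K(n)$ with $\cosh K>6C_0^2+1$. If $(x,t)\in M$ and $t\geq Ka$, then
$r(x)>6C_0^2a$, and therefore $m(x)>3b$. Thus
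\begin{equation}\label{eq:high-part}
  M\cap\{t\geq Ka\}\subset\Gamma(3b).
\end{equation}

We now push $M^+$ into this set. On $M\cap\{|t|\leq(K+1)a\}$ we have
$\rho<R$, so \eqref{eq:rho} and \eqref{eq:F-bounds} give
$|\nabla^Mt|=|\nabla\rho|/|\nabla F|\geq c$. Since $\partial_t$ is parallel,
the Hessian of $t|_M$ is bounded by $|B|\leq C/a$. Let $\chi\geq0$ be smooth,
equal to $1$ on $[-K,K]$, and supported in $(-K-1,K+1)$. The vector field
\[
  W=a\,\chi(t/a)\,\frac{\nabla^Mt}{|\nabla^Mt|^2}
\]
on $M$ satisfies $|W|\leq Ca$ and $|\nabla W|\leq C$. For $0\leq s\leq K$,
its flow $\Phi_s$ is therefore $C$-bi-Lipschitz and moves points by at most
$Ca$. Since $Wt=a\chi(t/a)$, \eqref{eq:high-part} gives
\begin{equation}\label{eq:flow}
  \Phi_s(M^+)\subset M^+,\qquad\Phi_K(M^+)\subset\Gamma(3b).
\end{equation}
As $\Gamma(b)$ is connected, so are $M^+$ and $M$. Composing $\Phi_K$ with
the projection to $\Sph^n$, we also obtain
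\begin{equation}\label{eq:volume}
  \Vol\bigl(M\cap(E\times\R)\bigr)\leq C\Vol(E^{Ca})
  \qquad\text{for every Borel set }E\subset\Sph^n .
\end{equation}

\begin{proposition}\label{prop:gap}
In the metric induced by the cylinder,
$\lambda'_{1,p}(M)\geq c\,(h\log h)^{-2}$ for $2\leq p\leq n-1$. Moreover,
$H^p(M;\R)=0$ for $2\leq p\leq n-2$.
\end{proposition}
\begin{proof}
Let $\omega$ be a smooth closed form of degree at least two on $M^+$. Apply
Proposition~\ref{prop:primitive} through the projection $\Gamma(b)\to Q(b)$.
Since $|\log b|\leq C|\log h|$, we obtain a primitive $\alpha_0$ of $\omega$
on $\Gamma(3b)$ with norm at most $Ch|\log h|\,\|\omega\|_{M^+}$. By
\eqref{eq:flow}, the form
\[
  \alpha=\Phi_K^*\alpha_0-\int_0^K\Phi_s^*(\iota_W\omega)\,ds
\]
is defined on $M^+$. Cartan's formula gives
$d\alpha=\Phi_K^*\omega-(\Phi_K^*\omega-\omega)=\omega$. Furthermore,
\[
  \|\alpha\|_{M^+}\leq C\bigl(h|\log h|+a\bigr)\|\omega\|_{M^+}
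  \leq Ch|\log h|\,\|\omega\|_{M^+}.
\]
The isometry $J$ is a reflection in a hypersurface of the connected manifold
$M$, so it reverses the orientation. Apply Lemma~\ref{lem:reflection}.
\end{proof}

\subsection{The mean curvature}
Let $\nu$ be a unit normal field of $M$ in the cylinder, and let
$H=\frac1n\dv_M\nu$.

\begin{proposition}\label{prop:H}
We have $\int_MH^2\leq Ch$. Over $\{r\geq3R\}$, the hypersurface consists of
two horizontal sheets. The rest of $M$ has volume at most $Ch^{14}$.
\end{proposition}
\begin{proof}
The function $u$ is constant where $r\geq3R$. By \eqref{eq:tube-volumes} and
\eqref{eq:volume}, the rest of $M$ has volume at most $CR^2h^{-2}=Ch^{14}$.
The part of $M$ over $Y^{3C_1R}$ has volume at most $CR^3h^{-3}$, and there
we use only the bound $|H|\leq C/a$.

On the remaining part, $\rho=r$ is given by \eqref{eq:regular}. On $\Sph^n$
this function satisfies
\[
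  |\nabla r|^2=1-r^2,\qquad\dv\nabla r=\frac1r-nr,\qquad
  \nabla^2r(\nabla r,\nabla r)=-r(1-r^2).
\]
Where $r\leq R$, the hypersurface is $\{r=f(t)\}$ with $f=a\cosh(t/a)$. Let
$w$ be the length of the gradient of $r-f(t)$. Since $f''=f/a^2$ and
$1+f'^2=f^2/a^2$, on $M$ we have $w^2=1-r^2+f'^2=f^2(1-a^2)/a^2$. Hence
\[
  \pm nHw^3=w^2\Bigl(\frac1r-nr-f''\Bigr)+r(1-r^2)+f''f'^2=(1-n)fw^2 .
\]
So $n|H|=(n-1)a/\sqrt{1-a^2}$ on this part. Where $R\leq r\leq3R$, formula
\eqref{eq:height} expresses $u$ as a function of $r$ with
$|u'|\leq Ca/R$ and $|u''|\leq Ca/R^2$. Since $|\nabla^2r|\leq C/R$ there,
$|H|\leq C|\nabla^2u|\leq Ca/R^2$. Altogether, by \eqref{eq:scales},
\[
  \int_MH^2\leq C\,\frac{a^2}{R^4}\,\frac{R^2}{h^2}
  +C\,\frac1{a^2}\,\frac{R^3}{h^3}=C(h^2+h). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hypersurfaces}]
Embed the cylinder in $\R^{n+1}$ and in $\Sph^{n+1}$ by
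\[
  (x,t)\longmapsto e^tx,\qquad
  (x,t)\longmapsto\Bigl(\frac x{\cosh t},\tanh t\Bigr).
\]
Both maps are conformal. The pulled-back metrics are
$e^{2\varphi}(g_{\Sph^n}+dt^2)$, with $\varphi=t$ and $\varphi=-\log\cosh t$,
respectively. By Lemma~\ref{lem:smooth}, $t$ and $\varphi$ tend to zero
uniformly on $M_N$. Hence \eqref{eq:main-gap} and the cohomological
assertion follow from Proposition~\ref{prop:gap} and \eqref{eq:Dodziuk}.

The horizontal sheets lie over a subset of $\Sph^n$ whose complement has
volume tending to zero. Together with Proposition~\ref{prop:H}, this gives
the Hausdorff convergence and $\Vol(M_N)\to2\Vol(\Sph^n)$.

The mean curvature in the new ambient metric is
\[
  e^{-\varphi}\bigl(H+\varphi'(t)\langle\nu,\partial_t\rangle\bigr).
\]
By Proposition~\ref{prop:H}, $H\to0$ in $L^2$, and
$|\langle\nu,\partial_t\rangle|=1$ outside a set whose volume tends to zero.
In the Euclidean case $\varphi'=1$. In the spherical case
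$\varphi'=-\tanh t$ tends to zero uniformly. This proves \eqref{eq:main-H}.
\end{proof}

\section{Minimal submanifolds}\label{sec:minimal}

\subsection{A nonorientable periodic model}
Bring's curve is
\[
  \mathcal B=\Bigl\{[x_1:\dots:x_5]\in\C P^4:
  \sum x_j=\sum x_j^2=\sum x_j^3=0\Bigr\}.
\]
It is a smooth connected curve of genus four, on which the symmetric group
$\Sym_5$ acts faithfully by permuting the coordinates \cite{Edge}. Complex
conjugation commutes with this action. It has no fixed point on
$\mathcal B$, because $\sum x_j^2=0$ has no nonzero real solution. The
quotient $S$ of $\mathcal B$ by conjugation is thus a closed nonorientable
surface with Euler characteristic $-3$. It carries a conformal structure
and a conformal action of $\Sym_5$.

\begin{lemma}\label{lem:Bring}
The following statements hold.
\begin{enumerate}
  \renewcommand{\labelenumi}{(\alph{enumi})}
  \item Every $\Sym_5$-invariant holomorphic quadratic differential on
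  $\mathcal B$ is zero.
  \item There is an orientation-reversing loop $\gamma$ in $S$ whose
  integral homology class is torsion.
  \item There are harmonic $1$-forms $\theta_1,\dots,\theta_5$ on $S$, with
  periods in $2\pi\Z$, which $\Sym_5$ permutes transitively up to sign. The
  tensor $g_0=\frac15\sum\theta_j^2$ is an invariant Riemannian metric in
  the conformal class of $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
The orbifold $\mathcal B/\Sym_5$ has Euler characteristic $-6/120=-1/20$. A
closed orientable hyperbolic $2$-orbifold has Euler characteristic at most
$-1/6$, unless it is a sphere with three cone points. So an invariant
holomorphic quadratic differential descends to the sphere with at most
three poles, all simple. It must vanish, which proves (a).

The surface $S$ is the connected sum of five projective planes. Hence
$\pi_1(S)=\langle c_1,\dots,c_5\mid c_1^2\cdots c_5^2\rangle$, where each
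$c_j$ reverses the orientation. The loop $\gamma=c_1\cdots c_5$ proves (b).

The map $\theta\mapsto\theta^{1,0}$ identifies the real harmonic $1$-forms on
$\mathcal B$ with the holomorphic $1$-forms, and conjugation acts on the
latter as an antilinear involution. Therefore $H^1(S;\R)\otimes\C$ is
equivariantly isomorphic to the space of holomorphic $1$-forms on
$\mathcal B$. The curve is the intersection of a quadric and a cubic in the
hyperplane $\sum x_j=0$. By adjunction, this space is $V\otimes\kappa$, where
$V$ is the irreducible four-dimensional representation on the linear forms
of the hyperplane, and $\kappa:\Sym_5\to\{\pm1\}$ is a character.

The subgroup $\Sym_4$ fixes a nonzero vector of $V$. Since the action on
cohomology is defined over $\mathbb Q$, there is a nonzero rational class
on which $\Sym_4$ acts by $\kappa$. Let $\theta_1$ be a multiple of its
harmonic representative with periods in $2\pi\Z$. Let
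$\theta_1,\dots,\theta_5$ be its images under representatives of the five
cosets of $\Sym_4$. They are permuted transitively up to sign, and they span
$H^1(S;\R)$ by irreducibility. The holomorphic $1$-forms on $\mathcal B$ have
no common zero, so neither do the $\theta_j$. The $(2,0)$-part of the lift of
$g_0$ is $\frac15\sum(\theta_j^{1,0})^2$, which vanishes by (a). Thus $g_0$
is conformal and nowhere zero.
\end{proof}

Let $P:\pi_1(S)\to\Z^5$ be the homomorphism given by the periods of the forms
$\theta_j/2\pi$. Let $\widehat S$ and $S_k$ be the connected normal covers of
$S$ that correspond to the kernels of $P$ and of $P$ modulo $k$. Each $S_k$
is compact and is covered by $\widehat S$. Since $P(\gamma)=0$, the loop
$\gamma$ lifts to a closed loop in $\widehat S$. So $\widehat S$ and all the
$S_k$ are nonorientable.

\begin{lemma}\label{lem:two-forms}
The Hodge Laplacian on $2$-forms of $(S_k,g_0)$ is bounded below by a
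positive constant independent of $k$.
\end{lemma}
\begin{proof}
A $2$-form on a surface is locally $f\,dA$, so
$\int\langle\Delta\omega,\omega\rangle=\|\nabla\omega\|^2$. Choose a compact
connected smooth domain $D\subset\widehat S$ that projects onto $S$ and
contains a lift of $\gamma$. It is nonorientable, so it carries no nonzero
parallel $2$-form. Rellich's theorem gives a constant $C_D$ with
$\|\omega\|_D^2\leq C_D\|\nabla\omega\|_D^2$ for all $2$-forms on $D$.

Given a $2$-form $\omega$ on $S_k$, apply this inequality to the pullbacks to
$D$ of all its translates under the deck group of $S_k\to S$. Summing gives
\[
  \int_{S_k}\ell\,|\omega|^2\leq C_D\int_{S_k}\ell\,|\nabla\omega|^2,
\]
where $\ell(x)$ is the number of points of $D$ that have the same image in
$S$ as $x$. We have $\ell\geq1$, and $\ell$ is bounded independently of $k$.
\end{proof}

\subsection{Perturbation to a minimal surface}

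\begin{proposition}\label{prop:surfaces}
For every large $k$ there is a minimal immersion $S_k\to\Sph^9$ whose induced
metric is $k^{-2}(1+o(1))g_0$, uniformly as $k\to\infty$.
\end{proposition}
\begin{proof}
All operators and norms refer to $g_0$. We look for a map into
$\Sph^9\subset\C^5$ with components
\begin{equation}\label{eq:ansatz}
  z_j=\frac{1+\eps^2w_j}{\sqrt5}\,e^{\ii\eps\phi_j},\qquad
  d\phi_j=\Theta_j:=\theta_j+dv_j,
\end{equation}
where $v_j,w_j$ are functions on $S$, and $\phi_j$ is a local primitive. The
map $z$ is harmonic if $|z|=1$ and $\Delta z=\eps^2\mu z$ for a real function
$\mu$. Separating real and imaginary parts, these conditions become
\begin{equation}\label{eq:system}
\begin{aligned}
  d^*\bigl((1+\eps^2w_j)^2\Theta_j\bigr)&=0,\\
  \Delta w_j+\bigl(|\Theta_j|^2-\mu\bigr)(1+\eps^2w_j)&=0,\\
  \textstyle\sum_j\bigl(2w_j+\eps^2w_j^2\bigr)&=0 .
\end{aligned}
\end{equation}
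This is a system on the fixed surface $S$, and it makes sense at $\eps=0$.

We take $v_j,w_j\in C^{2,1/2}(S)$ and $\mu\in C^{0,1/2}(S)$, with
$\int_Sv_j=0$. We also impose equivariance: whenever $\sigma\in\Sym_5$ and
$\sigma^*\theta_j=\pm\theta_i$, we require $\sigma^*v_j=\pm v_i$ with the
same sign, $\sigma^*w_j=w_i$, and $\sigma^*\mu=\mu$. The left-hand side of
\eqref{eq:system} is then a smooth map into the Banach space of triples
$(A,E,G)$ of the following kind. The $A_j\in C^{0,1/2}$ have mean zero and
transform like the $v_j$. The $E_j\in C^{0,1/2}$ transform like the $w_j$.
The function $G\in C^{2,1/2}$ is invariant.

By the definition of $g_0$, we have $\sum|\theta_j|^2=10$. By transitivity,
each $|\theta_j|^2$ has mean $2$. At $\eps=0$ the system is therefore solved
by $v=0$, $\mu=2$, and the mean-zero solutions of
$\Delta w_j=2-|\theta_j|^2$. The linearized equations at this solution are
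\[
  \Delta\dot v_j=A_j,\qquad
  \Delta\dot w_j+2\langle\theta_j,d\dot v_j\rangle-\dot\mu=E_j,\qquad
  2\textstyle\sum_j\dot w_j=G .
\]
The first equations determine $\dot v$. The sum of the second equations,
together with the third, determines $\dot\mu$. The second equations then
read $\Delta\dot w_j=f_j$, where the $f_j$ are equivariant and
$\sum f_j=\frac12\Delta G$. By transitivity the $f_j$ have equal integrals,
so each has integral zero. This determines the $\dot w_j$ up to additive
constants. Equivariance leaves one common constant free, and the third
equation fixes it. By Schauder theory the linearization is an isomorphism.
The implicit function theorem gives solutions of \eqref{eq:system} for small
$\eps$, with $v\to0$ and $w$ bounded in $C^{2,1/2}$ as $\eps\to0$.

Take $\eps=1/k$. The periods of $\Theta_j$ on $S_k$ lie in $2\pi k\Z$. So
\eqref{eq:ansatz} defines a harmonic map $z:S_k\to\Sph^9$, which is smooth by
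elliptic regularity. The tensor
\[
  z^*g_{\Sph^9}=\frac{\eps^2}5\sum_j
  \bigl((1+\eps^2w_j)^2\Theta_j^2+\eps^2dw_j^2\bigr)
  =\eps^2\bigl(g_0+o(1)\bigr)
\]
is positive definite for large $k$. It descends to $S$ and is
$\Sym_5$-invariant. The $(2,0)$-part of its lift to $\mathcal B$ is locally
the Hopf differential of a harmonic map, so it is holomorphic. It vanishes
by Lemma~\ref{lem:Bring}(a). Hence $z$ is a conformal harmonic immersion,
that is, a minimal immersion.
\end{proof}

\subsection{Products and the classification of degrees}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Give $S_k$ the metric induced by the immersion in
Proposition~\ref{prop:surfaces}. All $2$-forms on $S_k$ are exact. By
Lemma~\ref{lem:two-forms}, \eqref{eq:Dodziuk}, and scaling, the spectrum of
$S_k$ on $2$-forms lies in $[ck^2,\infty)$. By the Gauss--Bonnet theorem,
\begin{equation}\label{eq:GB}
  \av_{S_k}\scal=-\frac{12\pi}{\Vol(S,g_0)}\,k^2\,(1+o(1)).
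\end{equation}

Write $n=2l+e$ with $e\in\{0,1\}$, and put $X_k=(S_k)^l\times(\Sph^1)^e$.
Immerse each surface factor in the $9$-sphere of radius $\sqrt{2/n}$ by
rescaling $z$. If $e=1$, embed the last factor as a circle of radius
$\sqrt{1/n}$. The product lies in $\Sph^{10l+2e-1}\subset\Sph^{5n-1}$, and
all its coordinate functions satisfy $\Delta x=nx$. It is therefore minimal,
by Takahashi's theorem \cite{Takahashi}. It is nonorientable, and
\eqref{eq:scal-order} follows from \eqref{eq:GB}.

On a Riemannian product, each eigenvalue on $p$-forms is a sum of eigenvalues
of the factors, in degrees that add up to $p$. There are
$l+e=\lceil n/2\rceil$ factors. If $p>\lceil n/2\rceil$, some surface factor
must occur in degree two. Hence the eigenvalue is at least $ck^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classification}]
The affirmative cases follow from \eqref{eq:Reilly},
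\eqref{eq:first-positive}, and \eqref{eq:duality}. For $2\leq p\leq n-1$, the
Euclidean hypersurfaces of Theorem~\ref{thm:hypersurfaces} violate
\eqref{eq:question}. By \eqref{eq:first-positive}, they also satisfy
$\lambda_{1,p}\to\infty$ for $2\leq p\leq n-2$. This proves (b), (c), and
the last assertion. The only remaining case of (a) is $p=n$. There the
manifolds $X_k$ are counterexamples, since $|H|\equiv1$ and
$n>\lceil n/2\rceil$.
\end{proof}

\begin{remark}
In degree two, minimal counterexamples must have nonzero first Betti number.
If $M^n$ is minimal in a unit sphere, the forms
$\eta_{ij}=x_i\,dx_j-x_j\,dx_i$ are coclosed, and
\[
  \sum_{i<j}|\eta_{ij}|^2=n,\qquad\sum_{i<j}|d\eta_{ij}|^2=2n(n-1).
\]
If $H^1(M;\R)=0$, they are coexact. Then $\lambda'_{1,2}(M)\leq2(n-1)$, which
is the value on the round sphere.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ColboisElSoufi}
B.~Colbois and A.~El Soufi,
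\emph{Eigenvalues of the Laplacian acting on $p$-forms and metric conformal
deformations}, Proc. Amer. Math. Soc. \textbf{134} (2006), 715--721.

\bibitem{CostabelMcIntosh}
M.~Costabel and A.~McIntosh,
\emph{On Bogovski\u\i\ and regularized Poincar\'e integral operators for
de~Rham complexes on Lipschitz domains}, Math. Z. \textbf{265} (2010),
297--320.

\bibitem{Dodziuk}
J.~Dodziuk, \emph{Eigenvalues of the Laplacian on forms},
Proc. Amer. Math. Soc. \textbf{85} (1982), 437--443.

\bibitem{Edge}
W.~L. Edge, \emph{Bring's curve}, J. London Math. Soc. (2) \textbf{18}
(1978), 539--545.

\bibitem{EgidiPost}
M.~Egidi and O.~Post,
\emph{Asymptotic behaviour of the Hodge Laplacian spectrum on graph-like
manifolds}, arXiv:1502.02951.

\bibitem{GentilePagliara}
G.~Gentile and V.~Pagliara,
\emph{Riemannian metrics with large first eigenvalue on forms of degree $p$},
Proc. Amer. Math. Soc. \textbf{123} (1995), 3855--3858.

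\bibitem{IliasMakhoul}
S.~Ilias and O.~Makhoul,
\emph{A generalization of a Levitin and Parnovski universal inequality for
eigenvalues}, arXiv:1012.0704.

\bibitem{KapouleasYang}
N.~Kapouleas and S.-D. Yang,
\emph{Minimal surfaces in the three-sphere by doubling the Clifford torus},
Amer. J. Math. \textbf{132} (2010), 257--295.

\bibitem{KKMS}
M.~Karpukhin, R.~Kusner, P.~McGrath, and D.~Stern,
\emph{Nonorientable minimal surfaces embedded in the round $4$-sphere},
arXiv:2608.23890.

\bibitem{McGowan}
J.~McGowan,
\emph{The $p$-spectrum of the Laplacian on compact hyperbolic three
manifolds}, Math. Ann. \textbf{297} (1993), 725--745.

\bibitem{RaulotSavo}
S.~Raulot and A.~Savo,
\emph{A Reilly formula and eigenvalue estimates for differential forms},
J. Geom. Anal. \textbf{21} (2011), 620--640.

\bibitem{Reilly}
R.~C. Reilly,
\emph{On the first eigenvalue of the Laplacian for compact submanifolds of
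Euclidean space}, Comment. Math. Helv. \textbf{52} (1977), 525--533.

\bibitem{Savo}
A.~Savo, \emph{On the first Hodge eigenvalue of isometric immersions},
Proc. Amer. Math. Soc. \textbf{133} (2005), 587--594.

\bibitem{Song}
A.~Song, \emph{Random harmonic maps into spheres}, arXiv:2402.10287.

\bibitem{Takahashi}
T.~Takahashi, \emph{Minimal immersions of Riemannian manifolds},
J. Math. Soc. Japan \textbf{18} (1966), 380--385.

\end{thebibliography}

\end{document}
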